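# One end for the pants complex, by Dehn twisting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masur and Schleimer proved that the pants complex of a closed surface of genus at least three has one end: vertices outside a ball of radius $KR$ can be joined outside the ball of radius $R$. Their proof uses the Masur–Minsky distance formula. We give a short elementary proof that uses high powers of Dehn twists instead. It replaces $KR$ by $R+1$ and also works in genus two.

## 1. Introduction

Let $S$ be a closed, connected, orientable surface of genus $g\ge 2$. A *curve* is an isotopy class of essential simple closed curves, and $i(\cdot,\cdot)$ denotes geometric intersection number.

The *pants complex* $X$ is the graph whose vertices are the pants decompositions of $S$. Two vertices are adjacent if they differ by an *elementary move*. Such a move replaces one curve by another that meets it once in a one-holed torus, or twice in a four-holed sphere. Edges have length one, and $d$ is the path metric. Fix a base vertex $O$.

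**Theorem.** *The graph $X$ is unbounded. For every $R\ge0$, any two vertices at distance at least $R+1$ from $O$ are joined by a path that remains at distance at least $R$ from $O$.*

In particular, all vertices at distance at least $R+2$ lie in one component of the complement of the $R$-ball. That component is therefore the only unbounded one, so $X$ has one end. Since $2R>R+1$ when $R>1$, we obtain the theorem of Masur and Schleimer with $K=2$ and $M=1$.

**Corollary** ([MS, Theorem 4.1], for $g\ge3$). *The pants complex has only one end. There are constants $K$ and $M$ such that, if $R>M$, any two vertices at distance greater than $KR$ from $O$ are joined by a path that remains at distance at least $R$ from $O$.*

### Previous results

The simplest earlier proof I know is the original one [MS]. It has three ingredients:

1. The Masur–Minsky distance formula [MM], which rests on the hyperbolicity of curve complexes and the theory of hierarchies.
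2. The connectivity of the complex of curves that bound one-holed tori. This goes back to Farb and Ivanov [FI], is proved in [MS] by a double induction, and fails in genus two. Putman [P] later showed how to deduce such statements quickly from generating sets of the mapping class group.
3. The cocompactness of the action of the mapping class group on $X$.

The resulting constants are not explicit and depend on $S$.

Later work on thickness [BDM, BM] and divergence [BD, Su] also bounds the lengths of paths that avoid balls, which we do not attempt. That work too relies on Masur–Minsky theory. For the curve graph, connectivity outside balls was studied by Schleimer [S] and Wright [W], among others.

### What is new

The proof below uses none of the three ingredients. It also uses no geometry of curve complexes or Farey graphs, no pseudo-Anosov maps, and no generating set of the mapping class group. I have not found the bound $R+1$, or the case $g=2$, stated in the literature.

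For a curve $c$, let $X_c\subset X$ be the subgraph spanned by the vertices containing $c$. Define the *height* of $c$ to be
$$h(c)=d(O,X_c).$$
The key observation, Lemma 2, is that a high power of the twist about a curve $a$ raises a given curve crossing $a$ above the height of $a$, and moves a given vertex no closer to $O$. We use this both to reach high curves and to connect them to each other.

Apart from textbook facts about curves and geodesics [FM, Chapter 1], we quote only the theorem of Hatcher and Thurston [HT], which [MS] also uses. See [HLS] for surfaces with boundary.

> **(HT)** The graph $X$ is connected, and so is each $X_c$.

The second assertion is the connectivity of the pants complexes of the pieces of $S$ cut along $c$.

Several ideas are borrowed. Lemma 1 is a form of the elementary Lipschitz property of annular projections [MM, §2], and we prove it directly. Forcing geodesics through a prescribed place by a large projection is used in [S]. Pushing a path outward one level at a time is the strategy of [W]. The surgery in Lemma 3 is classical [L], and a similar use of homology appears in [R]. Travelling through the subgraphs $X_c$ of high curves comes from [MS].

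## 2. Twisting pushes outward

Say that $b$ *crosses* $a$ if $i(a,b)>0$. Every vertex contains either $a$ or a curve crossing $a$. The Dehn twist $T_a$ acts on $X$ by an isometry. It fixes every curve that does not cross $a$, so it fixes $X_a$ pointwise.

**Lemma 1.** *Let $b$ cross $a$, and let $L\ge0$. For all large $n$, every path of length at most $L$ from $O$ to a vertex containing $T_a^nb$ meets $X_a$.*

*Proof.* Fix a hyperbolic metric and represent curves by geodesics. Let $A=[-w,w]\times\mathbb R/\mathbb Z$ be an embedded collar of $a$, with coordinates the signed distance to $a$ and the nearest point of $a$. Each time a curve crosses $a$, it traverses $A$ in an arc, which we call a *strand*. If a strand lifts to an arc from $(-w,s_0)$ to $(w,s_1)$ in $[-w,w]\times\mathbb R$, its *winding* is $s_1-s_0$.

*Winding is bounded along short paths that avoid $X_a$.* Lift two strands, with second coordinates running from $s_0$ to $s_1$ and from $t_0$ to $t_1$. The first lift meets the $j$-th translate of the second for every integer $j$ strictly between $s_0-t_0$ and $s_1-t_1$. So strands whose windings differ by more than $3$ meet at least three times.

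Distinct curves of adjacent vertices meet at most twice, so the windings of strands of adjacent vertices differ by at most $3$. Every vertex outside $X_a$ has a strand. Hence, along a path of length at most $L$ that starts at $O$ and avoids $X_a$, all windings have absolute value at most $C+3L$. Here $C$ is a bound for the finitely many strands of $O$.

It remains to check the familiar fact that *$T_a^nb$ has a strand whose winding tends to infinity in absolute value.* In the upper half-plane, let the imaginary axis $\tilde a$ be a lift of $a$. Take a lift of $b$ that crosses $\tilde a$ from left to right. Let $a_-$ and $a_+$ be the lifts of $a$ that it crosses just before and just after $\tilde a$. These are semicircles with endpoints in $(-\infty,0)$ and $(0,\infty)$, respectively.

Represent $T_a$ by a shear supported in $A$. Take the lift of $T_a^n$ that is the identity just to the left of the collar of $\tilde a$. Just to the right of that collar it is $z\mapsto\lambda^nz$, where $z\mapsto\lambda z$ generates the stabilizer of $\tilde a$. So it preserves $a_-$ and carries $a_+$ to $\lambda^na_+$.

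Therefore $T_a^nb$ has a geodesic lift with one endpoint under $a_-$ and the other under $\lambda^na_+$. The first endpoint stays in a compact subset of $(-\infty,0)$, while the second tends to $0$ or $\infty$. This lift thus crosses $\tilde a$ at an angle tending to zero. The corresponding strand follows $a$ for longer and longer, as required. ∎

**Lemma 2.** *Let $b$ cross $a$, and let $P$ be a vertex containing $b$. For all large $n$,*
$$\text{(i)}\quad h(T_a^nb)>h(a),\qquad\qquad\text{(ii)}\quad d(O,T_a^nP)\ge d(O,P).$$

*Proof.* Write $T=T_a^n$, with $n$ large enough for Lemma 1 with $L=\max\{h(a),d(O,P)\}$.

(i) Suppose that $h(Tb)\le h(a)$. Then a shortest path from $O$ to $X_{Tb}$ meets $X_a$. It does so before its last vertex, because $Tb$ crosses $a$. Thus $h(a)<h(Tb)$, a contradiction.

(ii) Suppose that $d(O,TP)<d(O,P)$. Then a shortest path from $O$ to $TP$ passes through a vertex $Q\in X_a$. Since $T$ fixes $Q$,
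$$d(O,TP)=d(O,Q)+d(Q,TP)=d(O,Q)+d(Q,P)\ge d(O,P),$$
a contradiction. ∎

A *handle* is a one-holed torus in $S$. If $a$ is a nonseparating curve in a handle, choose $b$ in the handle meeting $a$ once. By (i), some $T_a^nb$ is a higher nonseparating curve in the same handle. Heights are integers, so:

> $(\ast)$ Every handle contains nonseparating curves of arbitrarily large height.

## 3. Chains of high curves

A *chain* is a finite sequence of curves in which consecutive terms have intersection number at most one. Its *interior terms* are those other than the first and the last.

**Lemma 3.** *Let $a$ be a nonseparating curve. Any two curves $x,y$ are joined by a chain whose interior terms are nonseparating and cross $a$.*

*Proof.* Call a simple closed curve *odd* if its mod $2$ intersection number with $a$ is $1$. An odd curve is essential and nonseparating, and it crosses $a$. Since $a$ is nonseparating, there is an odd curve $z$. It suffices to join $z$ to $y$ by a chain with odd interior terms, since we can do the same for $x$ and concatenate.

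We induct on $k=i(z,y)$. If $k\le1$, then $z,y$ is such a chain. Otherwise put $z$ and $y$ in minimal position, and let $\beta$ be an arc of $y$ between two consecutive intersection points. The endpoints of $\beta$ cut $z$ into two arcs, each of which forms a simple closed curve with $\beta$. The classes of these two curves sum to $[z]$ in $H_1(S;\mathbb Z/2)$, so one of them, $z'$, is odd.

The curve $z'$ meets $z$ in a single arc. It meets $y$ in the arc $\beta$ and at most $k-2$ other points. A small perturbation replaces a shared arc by at most one crossing. Hence $i(z,z')\le1$ and $i(z',y)\le k-1$, and we apply the inductive hypothesis to $z'$. ∎

**Lemma 4.** *For every $R$, any two curves are joined by a chain whose interior terms have height at least $R$.*

*Proof.* By Lemma 3 they are joined by a chain with nonseparating interior terms. We show that any interior term $a$ can be replaced by finitely many nonseparating curves, each higher than $a$. Doing this to each of the interior terms in turn raises their minimum height, so finitely many such rounds prove the lemma.

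Let $x$ and $y$ be the neighbours of $a$ in the chain. If $i(x,a)=1$, then a regular neighbourhood of $x\cup a$ is a handle. Since $g\ge2$, there is a second handle disjoint from it. By $(\ast)$ the second handle contains a nonseparating curve higher than $a$, and we insert this curve between $x$ and $a$. Treat $y$ in the same way.

We may therefore assume that neither $x$ nor $y$ crosses $a$, so that $T_a$ fixes both. Lemma 3 gives a chain $x,z_1,\dots,z_m,y$ in which each $z_j$ is nonseparating and crosses $a$. Its image under $T_a^n$ is the chain
$$x,\ T_a^nz_1,\ \dots,\ T_a^nz_m,\ y.$$
For large $n$, all its interior terms are higher than $a$, by Lemma 2(i). Use it in place of $x,a,y$. ∎

## 4. Proof of the Theorem

The graph $X$ is unbounded by $(\ast)$.

Let $U$ be the subgraph spanned by the vertices at distance at least $R$ from $O$. Every point of $U$ is at distance at least $R$ from $O$. Call a curve $c$ *high* if $h(c)\ge R$, that is, if $X_c\subset U$. The Theorem follows from the next two steps.

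**Step 1. All vertices that contain a high curve lie in one component of $U$.**

By Lemma 4, any two high curves are joined by a chain of high curves. For each term $c$ of the chain, $X_c$ lies in $U$ and is connected by (HT). Let $c,c'$ be consecutive terms. If $i(c,c')=0$, then $X_c$ and $X_{c'}$ share a vertex. If $i(c,c')=1$, then an elementary move in the handle around $c\cup c'$ joins a vertex of $X_c$ to a vertex of $X_{c'}$. So all these subgraphs lie in the same component of $U$.

**Step 2. Every vertex $P_0$ with $d(O,P_0)\ge R+1$ is joined in $U$ to a vertex that contains a high curve.**

Let $P_1$ be any neighbour of $P_0$. Then $P_0,P_1\in U$. We extend this edge to an infinite path in $U$.

Suppose that $P_{k-1},P_k\in U$ differ by the elementary move replacing $a_{k-1}$ with $a_k$. These two curves cross. By Lemma 2 there is a power $T$ of $T_{a_k}$ such that $a_{k+1}=Ta_{k-1}$ and $P_{k+1}=TP_{k-1}$ satisfy
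$$h(a_{k+1})>h(a_k),\qquad d(O,P_{k+1})\ge d(O,P_{k-1})\ge R.$$
Since $T$ fixes every curve of $P_k$, the vertices $P_k,P_{k+1}\in U$ differ by the elementary move replacing $a_k$ with $a_{k+1}$. So the construction continues.

The integers $h(a_1),h(a_2),\dots$ strictly increase. Hence the curve $a_k\in P_k$ is eventually high. ∎
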